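# A SHARP BOUND ON ELECTROMAGNETISM IN PURELY AFFINE GRAVITY WITH COSMOLOGICAL CONSTANT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two purely affine Lagrangians that combine gravity, electromagnetism and a cosmological constant $\Lambda$ are known to reproduce Maxwell's theory only for very weak fields. It has been suggested that a better Lagrangian could avoid this restriction. We show that no Lagrangian built from the symmetrized Ricci tensor and the electromagnetic field tensor can. Covariance alone forces the Ricci tensor to be nondegenerate. For $\Lambda>0$, the transverse pressure of every field connected with the vacuum is then smaller than $\Lambda/\kappa$, so Maxwell's theory must fail at or below about $11$ V/m, or $36$ nT. The bound is sharp: every smooth nonlinear electrodynamics with positive differential permittivity and permeability has a single-valued affine Lagrangian on the whole region that the bound allows. We find this Lagrangian in closed form for the Einstein-Born-Infeld-$\Lambda$ theory with arbitrary Born constant, and the two known models turn out to be exact special cases. Finally, we show that a theory that reaches the bound has nonisometric solutions with the same connection and electromagnetic field. Higher derivatives therefore cannot restore the equivalence of the affine and metric pictures. Neither can torsion or auxiliary tensors with fewer than ten components, if they are locally determined by the solution.

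## I. INTRODUCTION

General relativity can be derived from three kinds of variational principle. The *purely metric* principle varies the metric, and the *metric-affine* principle varies the metric and the connection independently. The *purely affine* principle [1,2] has the connection as its only gravitational variable. Its Lagrangian density depends on the symmetrized Ricci tensor $P_{\mu\nu}$, and the metric appears as the momentum conjugate to this tensor.

Ferraris and Kijowski related the three pictures by Legendre transformations [3]. The correspondence was developed for matter coupled to the connection by Kijowski and Werpachowski [4] and by Bąk and Kijowski [5]. Bąk recently extended it to Lagrangians that depend on the full curvature [6]. To pass from the metric picture to the affine one, the Einstein equations must be solved algebraically for the metric, and the equivalence holds where this can be done. Explicit results include the cosmological constant [1], scalar fields [2], the Maxwell field without cosmological constant [7] and barotropic fluids (see [4]). Restrictions have been noticed in particular models. Knorr and Ripken assume an invertible Ricci tensor [8], and Silva notes that the affine description of a scalar field breaks down where its potential changes sign [9].

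The closest earlier work is that of Popławski [10], who combined the electromagnetic field with the cosmological constant. He examined the sum of the Eddington and Ferraris-Kijowski Lagrangians, and an affine Lagrangian of Born-Infeld type. He showed that both agree with the Einstein-Maxwell-$\Lambda$ theory only for fields weaker than about $10^{-8}$ T. He also rederived a previously known affine expression for the Einstein-Maxwell-$\Lambda$ theory, containing a sign that depends on the field strength. He proposed that some simpler affine Lagrangian might agree with Maxwell's theory for both weak and strong fields, and deviate from it only near $10^{-8}$ T.

In this paper we replace these two examples by a bound valid for all Lagrangians $\mathfrak L(P,F)$, and we prove that it is optimal. Section II fixes the assumptions. In Sect. III we show that the Ricci tensor cannot degenerate, and in Sect. IV we derive the bound. Neither step assumes that the Legendre transformation is invertible. In Sect. V we prove the converse, that an affine Lagrangian exists on the whole allowed region. Section VI gives this Lagrangian for Born-Infeld electrodynamics and solves both models of Ref. [10] exactly. In Sect. VII we explain why the known Einstein-Maxwell-$\Lambda$ expression does not evade the bound. Section VIII treats higher derivatives, torsion and auxiliary fields, and Sect. IX summarizes the results.

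## II. FIELD EQUATIONS

We use the curvature conventions of Ref. [10], the signature $(+,-,-,-)$ and Heaviside-Lorentz units, and $\kappa$ denotes Einstein's gravitational constant. Let $F_{\mu\nu}=A_{\nu,\mu}-A_{\mu,\nu}$.

By an *affine theory* we mean a $C^2$ scalar density $\mathfrak L(P,F)$, defined on an open set $U$ of pairs $(P,F)$ that is invariant under $GL^+(4,\mathbb R)$. Its derivatives define the metric $g_{\mu\nu}$ and the induction tensor $G^{\mu\nu}$:

$$
d\mathfrak L=-\frac{1}{2\kappa}\,\mathsf g^{\mu\nu}dP_{\mu\nu}-\frac12\sqrt{-g}\,G^{\mu\nu}dF_{\mu\nu},\qquad \mathsf g^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}.
\tag{1}
$$

We require $g$ to have the signature $(+,-,-,-)$ on $U$. Pairs that violate this condition do not describe a spacetime and are removed from $U$. We assume nothing else about the form of $\mathfrak L$.

Varying the connection shows that it is the Levi-Civita connection of $g$, up to a projective transformation that leaves $P$ unchanged [2,10]. Together with the variation of $A_\mu$, this gives

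$$
P_{\mu\nu}=R_{\mu\nu}(g),\qquad (\sqrt{-g}\,G^{\mu\nu})_{,\mu}=0.
\tag{2}
$$

A *solution* satisfies these equations on a connected spacetime, with $(P,F)$ continuous and taking values in $U$.

A *vacuum* is a pair $(P,0)\in U$ with $P=-\Lambda g$ and $\Lambda\neq0$. We write $\lambda=\Lambda/\kappa$, and denote by $U_0$ the connected component of $U$ that contains the vacuum. A solution that takes a value in $U_0$ at one point does so at every point.

We call $F$ *null* if both of its invariants vanish, including the case $F=0$. A boost multiplies a null field by an arbitrary positive factor. A non-null field has an oriented *canonical frame* [11], in which

$$
g_{\mu\nu}=\mathrm{diag}(1,-1,-1,-1),\qquad F_{01}=E,\qquad F_{32}=B,
\tag{3}
$$

and the other independent components of $F$ vanish. We write $g=g_\parallel+g_\perp$ for the parts of the metric in the $01$ and $23$ planes. For null fields we set $E=B=0$.

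## III. NONDEGENERACY OF RICCI TENSOR

*In every affine theory, $\det P_{\mu\nu}\neq0$ throughout $U$.*

To see this, suppose that $P(\xi,\cdot)=0$ for a vector $\xi\neq0$. If $F(\xi,\cdot)\neq0$, let $\theta=F(\xi,\cdot)$. Otherwise, let $\theta$ be any nonzero covector that annihilates $\xi$. In both cases $\theta(\xi)=0$, and $F(\xi,\cdot)$ is a multiple of $\theta$. The linear maps

$$
M_\eta X=X+\eta\,\theta(X)\,\xi,\qquad \eta\in\mathbb R,
\tag{4}
$$

have unit determinant and preserve $P$. They also preserve $F$, because

$$
F(M_\eta X,M_\eta Y)-F(X,Y)=\eta\,[\theta(X)F(\xi,Y)-\theta(Y)F(\xi,X)]=0 .
$$

(For nondegenerate $F$ they are the familiar symplectic transvections.)

By Eq. (1) the metric is a covariant function of $P$ and $F$, so $M_\eta$ preserves $g$. Differentiation at $\eta=0$ gives $\theta_\mu\xi_\nu+\xi_\mu\theta_\nu=0$, where $\xi_\mu=g_{\mu\nu}\xi^\nu$. A symmetrized product of two covectors vanishes only if one of them vanishes. Hence $g_{\mu\nu}\xi^\nu=0$, which contradicts the nondegeneracy of $g$ and completes the proof.

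This conclusion depends on the type of matter. For a scalar field it is $P_{\mu\nu}-\kappa\phi_{,\mu}\phi_{,\nu}$ that must be invertible [4], and $P_{\mu\nu}$ itself may degenerate. The proof does remain valid if $\mathfrak L$ has further arguments that $M_\eta$ preserves, such as scalars, scalar densities, or tensors that vanish at the point considered.

The proof also applies to barotropic fluids, which enter an affine Lagrangian through their current densities $j^\mu$ [4]. Consider a Friedmann universe with $F=0$, scale factor $\mathcal R$ and comoving velocity $n^\mu$. Then $P_{\mu\nu}n^\nu=-3(\ddot{\mathcal R}/\mathcal R)\,n_\mu$. If $\ddot{\mathcal R}=0$ we may take $\xi=n$, and the maps (4) preserve every comoving current. Thus *no Lagrangian $\mathfrak L(P,F,j_1,\dots,j_N)$ admits a Friedmann solution with comoving fluids that passes from deceleration to acceleration*. Such a transition occurs in the $\Lambda$CDM model and is observed [12].

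## IV. BOUND ON ELECTROMAGNETIC FIELD

*Consider any affine theory with a vacuum. At each point of $U_0$ with non-null $F$, the only independent components of $G$ in the canonical frame are $G_{01}=D$ and $G_{32}=H$, and*

$$
P=-\kappa\,(u\,g_\parallel+v\,g_\perp),\qquad u=\lambda-p,\qquad v=\lambda+\rho,
\tag{5}
$$

*where $u$ and $v$ have the sign of $\lambda$. In particular,*

$$
p<\lambda\quad(\Lambda>0),\qquad\qquad \rho<|\lambda|\quad(\Lambda<0).
\tag{6}
$$

*Along every $C^1$ curve of configurations of this form that starts at the vacuum,*

$$
p=\int(D\,dE+B\,dH),\qquad \rho=\int(E\,dD+H\,dB).
\tag{7}
$$

By Eqs. (2) and (5), the energy-momentum tensor read off from the Einstein equations is $T^\mu{}_\nu=\mathrm{diag}(\rho,\rho,-p,-p)$. Thus $\rho$ is the energy density and $p$ is the pressure transverse to the field.

We first derive Eqs. (5) and (6). By Sect. III the tensor $h=-P/\Lambda$ is nondegenerate on the connected set $U_0$, so it keeps its vacuum signature $(+,-,-,-)$. If $F$ is null with respect to $h$, boosts bring $(P,F)$ arbitrarily close to a vacuum pair. The invariants of $F$ with respect to $g$ then vanish by continuity.

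If $F$ is non-null with respect to $h$, choose a canonical frame for $h$. Boosts in the $01$ plane and rotations in the $23$ plane preserve $P$ and $F$, and hence also $g$ and $G$. Therefore $g=a\,h_\parallel+c\,h_\perp$, and $G$ is a combination of the area forms of the two planes.

The eigenvalues $1/a$ and $1/c$ of $g^{-1}h$ are real. Non-null pairs are dense, so the eigenvalues of $g^{-1}h$ are real on all of $U_0$. They never vanish and equal $1$ in the vacuum, so they are positive. Rescaling the frame gives Eq. (5) with $u=\lambda/a$ and $v=\lambda/c$, and Eq. (6) follows.

To derive Eq. (7), we evaluate Eq. (1) in the canonical frame:

$$
d\mathfrak L=du+dv+D\,dE-H\,dB.
\tag{8}
$$

A dilation of the $01$ plane multiplies $u$, $E$ and the density $\mathfrak L$ by a common factor. A dilation of the $23$ plane does the same to $v$, $B$ and $\mathfrak L$. Applying Eq. (8) to these two variations gives

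$$
\mathfrak L=u+DE=v-HB.
\tag{9}
$$

We now differentiate Eq. (9) along a curve of configurations, each written in its canonical frame, and compare with Eq. (8). The result is

$$
du=-(D\,dE+B\,dH),\qquad dv=E\,dD+H\,dB,
\tag{10}
$$

which proves Eq. (7).

Equation (7) expresses $p$ and $\rho$ through the constitutive relation alone, so the bound is a restriction on electrodynamics itself. Suppose that the field can be raised from the vacuum along a ray $(E,B)=r(\cos\varphi,\sin\varphi)$, $0\le r\le r_0$. Suppose also that Maxwell's relation holds there with relative accuracy $\varepsilon<1/3$:

$$
(D-E)^2+(H-B)^2\le\varepsilon^2r^2 .
$$

Integration by parts gives $p=BH+I$ and $\rho=ED-I$, where $I=\int(D\,dE-H\,dB)$. For $\varepsilon=0$ both expressions equal $r_0^2/2$. In general the boundary terms change by at most $\varepsilon r_0^2$, and $I$ changes by at most $\varepsilon r_0^2/2$. For either sign of $\Lambda$, Eq. (6) therefore yields

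$$
r_0<\frac{F_c}{\sqrt{1-3\varepsilon}},\qquad F_c=\sqrt{\frac{2|\Lambda|}{\kappa}}.
\tag{11}
$$

The observed value $\Lambda\approx1.1\times10^{-52}\,\mathrm m^{-2}$ gives $\lambda\approx5.3\times10^{-10}\,\mathrm{J/m^3}$. Thus $F_c$ corresponds to about $11$ V/m, or $3.6\times10^{-8}$ T. No affine theory can follow Maxwell's relation to within ten percent from zero field up to $14$ V/m.

## V. PURELY AFFINE EQUIVALENT OF NONLINEAR ELECTRODYNAMICS

We now show that Eq. (6) is the only obstruction. Consider general relativity with the matter Lagrangian density

$$
\mathfrak H=\sqrt{-g}\,[L(S,Q)-\lambda],\qquad S=\tfrac12(E^2-B^2),\quad Q=EB,
\tag{12}
$$

where $\lambda\ne0$, $L$ is smooth and $L(0,0)=0$. We assume that $L$, regarded as a function of $E$ and $B$, is defined on a rectangle $|E|<E_*$, $|B|<B_*$, whose sides may be infinite. With $D=L_E$ and $H=-L_B$, we assume positive differential permittivity and permeability:

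$$
\frac{\partial D}{\partial E}=L_{EE}>0,\qquad \frac{\partial H}{\partial B}=-L_{BB}>0.
\tag{13}
$$

The Maxwell and Born-Infeld theories satisfy these conditions.

The Einstein equations read $R_{\mu\nu}(g)=\Pi_{\mu\nu}(g,F)$, where

$$
\Pi_{\mu\nu}=2\kappa\frac{\partial\mathfrak H}{\partial\mathsf g^{\mu\nu}}
=-\kappa L_S F_{\mu\alpha}F_{\nu\beta}g^{\alpha\beta}+\kappa\,(L-2SL_S-QL_Q-\lambda)\,g_{\mu\nu}.
\tag{14}
$$

In the canonical frame $\Pi$ has the form (5), with

$$
p=L-BL_B,\qquad \rho=EL_E-L.
\tag{15}
$$

Let $W$ be the open set of pairs $(g,F)$ for which $u$ and $v$ both have the sign of $\lambda$. It contains all null fields. Since $p_B=-BL_{BB}$ and $\rho_E=EL_{EE}$, Eq. (13) gives $p\ge L|_{B=0}\ge0$ and $\rho\ge-L|_{E=0}\ge0$. Hence $W$ is exactly the region (6).

*The map $(g,F)\mapsto(\Pi(g,F),F)$ is a diffeomorphism of $W$ onto an open set. On this set the density*

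$$
\mathfrak L(P,F)=\mathfrak H(g,F)-\frac1{2\kappa}\mathsf g^{\mu\nu}P_{\mu\nu},\qquad g=g(P,F),
\tag{16}
$$

*defines an affine theory whose solutions are exactly the solutions of the metric theory with values in $W$. A solution of the metric theory that takes values both inside and outside $W$ is not a solution of any affine theory.*

We begin with injectivity. Suppose that $(g,F)$ and $(g',F)$ lie in $W$ and give the same tensor $P$.

If $F$ is null for $g$, the matrix $f=g^{-1}F$ satisfies $f^3=0$, and Eq. (14) gives $g^{-1}P=-\Lambda+\kappa L_S(0,0)f^2$. Hence $P^{-1}F=-f/\Lambda$ is nilpotent, and

$$
g=-\frac1\Lambda P-\kappa L_S(0,0)\,FP^{-1}F.
\tag{17}
$$

If $F$ is non-null for $g$, then $(P^{-1}F)^2$ has two distinct eigenvalues: $E^2/(\kappa u)^2$ on the $01$ plane and $-B^2/(\kappa v)^2$ on the $23$ plane. Thus $F$ is null for both metrics or for neither. In the first case Eq. (17) gives $g'=g$.

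In the second case the two planes are determined by $(P,F)$, so they are the same for $g$ and $g'$. Equation (5) and the definition of $W$ then give $g'=a\,g_\parallel+c\,g_\perp$ with $a,c>0$. The field strengths with respect to $g'$ are $E/a$ and $B/c$. Define

$$
\Phi(a,c)=ac\,[L(E/a,B/c)-\lambda]
$$

on the convex set $a>|E|/E_*$, $c>|B|/B_*$, with $L$ written as a function of the field strengths. If $u'$ and $v'$ denote the values of $u$ and $v$ for $g'$, then $\Phi_c=-au'$ and $\Phi_a=-cv'$. Therefore

$$
\Pi(g',F)=\kappa\,(\Phi_c\,g_\parallel+\Phi_a\,g_\perp).
\tag{18}
$$

Along a straight segment with tangent $(\delta a,\delta c)$, the mixed derivatives cancel in the rate of change of $\delta a\,\Phi_a-\delta c\,\Phi_c$. This rate is

$$
\Phi_{aa}\,\delta a^2-\Phi_{cc}\,\delta c^2=\frac{c}{a^3}L_{EE}\,(E\,\delta a)^2-\frac{a}{c^3}L_{BB}\,(B\,\delta c)^2\ \ge\ 0.
\tag{19}
$$

By Eq. (18), the gradient of $\Phi$ is the same at $(1,1)$ and at $(a,c)$. Integrating Eq. (19) between these points and using Eq. (13), we obtain $E(a-1)=B(c-1)=0$. The field strengths are therefore the same for both metrics, so $u'=u$ and $v'=v$. Since $au'=u\ne0$ and $cv'=v\ne0$, we conclude that $a=c=1$.

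Next we show that the linear map $\delta g\mapsto\delta\Pi$ at fixed $F$ is invertible. Its determinant is continuous and Lorentz invariant, and equals $\Lambda^{10}$ at $F=0$. It thus has the same value for every null field.

For a non-null field, suppose that $\delta\Pi=0$. The projectors onto the two planes are spectral projectors of $(P^{-1}F)^2$ for distinct eigenvalues. They are smooth functions of $(P,F)$, so their variations vanish. Solving Eq. (5) for $g$ on each plane then shows that $\delta g=\delta a\,g_\parallel+\delta c\,g_\perp$. Equation (18) gives $\delta\Phi_a=\delta\Phi_c=0$, so the expression (19) vanishes and $E\,\delta a=B\,\delta c=0$. The field strengths, and with them $u$ and $v$, are unchanged to first order. Hence $u\,\delta a=v\,\delta c=0$, and $\delta g=0$.

The map is thus an injective local diffeomorphism, and Eq. (16) defines a smooth scalar density on its image. By Eq. (14), the right-hand side of Eq. (16) is stationary with respect to $g$. Its differential is therefore Eq. (1), with the metric and the induction tensor of the theory (12). Equations (2) become the field equations of that theory.

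Finally, a solution that takes values inside and outside $W$ has a point where $uv=0$. Its Ricci tensor is degenerate there, which Sect. III forbids. This completes the proof.

For Maxwell's theory $W$ is the region $E^2+B^2<F_c^2$. Consequently, the constant $F_c$ in Eq. (11) cannot be lowered.

## VI. EINSTEIN-BORN-INFELD-$\Lambda$ LAGRANGIAN

The Born-Infeld theory [13] with maximal electric field $\sqrt\tau$ has

$$
L=\tau-R,\qquad R=\sqrt{(\tau-E^2)(\tau+B^2)}.
\tag{20}
$$

*For every $\tau>0$ and $\Lambda\neq0$, the corresponding affine Lagrangian (16) is*

$$
\mathfrak L_s=\frac1{s\kappa\Lambda}\Big[(s-1)\sqrt{-\det P_{\mu\nu}}+\sqrt{-\det\big(P_{\mu\nu}+i\sqrt{s\kappa\Lambda}\,F_{\mu\nu}\big)}\Big],\qquad s=2-\frac{\lambda}{\tau},
\tag{21}
$$

*where the case $s=0$ is understood as a limit.* The second determinant is even in $F$ and therefore real.

To verify Eq. (21), put

$$
w=\sqrt{\frac{\tau+B^2}{\tau-E^2}},\qquad m=\lambda-\tau,\qquad \sigma=s\lambda=\frac{\tau^2-m^2}{\tau}.
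$$

Then $D=wE$, $H=B/w$, $E^2=\tau-R/w$ and $B^2=Rw-\tau$. Equations (15) and (16) give, in the canonical frame,

$$
u=m+\frac\tau w,\qquad v=m+\tau w,\qquad \mathfrak L=m+\tau\Big(w+\frac1w\Big)-R.
\tag{22}
$$

Substitution shows that

$$
w\,(u^2+\sigma E^2)=\frac{v^2-\sigma B^2}{w}=2m\tau+\tau^2\Big(w+\frac1w\Big)-\sigma R\equiv Z.
\tag{23}
$$

On $W$ we have $Z>0$, by the first expression if $\sigma\ge0$ and by the second if $\sigma<0$. The two determinants in Eq. (21) are block diagonal, and their square roots are

$$
\kappa^2uv\qquad\text{and}\qquad \kappa^2\sqrt{(u^2+\sigma E^2)(v^2-\sigma B^2)}=\kappa^2Z .
$$

Using $s-1=-m/\tau$ and $uv=m^2+\tau^2+m\tau(w+1/w)$, we find

$$
(s-1)\,uv+Z=\sigma\Big[m+\tau\Big(w+\frac1w\Big)-R\Big]=\sigma\mathfrak L.
\tag{24}
$$

Since $s\kappa\Lambda=\kappa^2\sigma$, this proves Eq. (21) for $s\ne0$ and non-null fields. Null fields, the case $s=0$ and the Maxwell limit $\tau\to\infty$ follow by continuity.

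For $\Lambda>0$, the family (21) contains both models of Ref. [10]. At $s=1$ only the second determinant survives, and we obtain the affine Einstein-Born-Infeld Lagrangian. At $s\to0$ we obtain the sum of the Eddington and Ferraris-Kijowski Lagrangians,

$$
\mathfrak L_0=\sqrt{-\det P_{\mu\nu}}\,\Big(\frac1{\kappa\Lambda}-\frac14F_{\alpha\beta}F_{\gamma\delta}P^{\alpha\gamma}P^{\beta\delta}\Big),
\tag{25}
$$

where $P^{\mu\nu}$ is the inverse of $P_{\mu\nu}$. These models are therefore *exactly* general relativity with Born-Infeld electrodynamics, with $\tau=\Lambda/\kappa$ and $\tau=\Lambda/2\kappa$ respectively.

In both cases the identification covers all of $U_0$. To check this, let $e$ and $b$ be the canonical field strengths with respect to $h=-P/\Lambda$, and write $g=a\,h_\parallel+c\,h_\perp$. Then $E=e/a$, $B=b/c$, $u=\lambda/a$ and $v=\lambda/c$.

- For $s=0$, Eq. (1) gives $a=1+z$ and $c=1-z$, with $z=(e^2+b^2)/2\lambda$. The component $U_0$ is $z<1$. There $a^2(\tau-E^2)=c^2(\tau+B^2)>0$, so $w=a/c$.
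- For $s=1$, Eq. (1) gives $a=1/c=\sqrt{(\lambda+e^2)/(\lambda-b^2)}$. The component $U_0$ is $b^2<\lambda$. There $\tau-E^2=(\lambda^2+e^2b^2)/(\lambda+e^2)>0$, and $w=a$.

In each case $u$ and $v$ agree with Eq. (22), so the pair $(P,F)$ lies in the image of $W$. Null pairs lie in it because the image is open and invariant and contains the vacuum.

The Born-Infeld pressure $p=\tau(1-1/w)$ approaches $\tau$ without reaching it. For $\Lambda>0$, the region $W$ is thus the whole Born-Infeld theory if and only if $\tau\le\Lambda/\kappa$.

Special cases of this correspondence have precedents. A determinant of the type $s=1$ goes back to the affine theory of Eddington and Einstein (see [14]). The case $s=0$ is the purely affine counterpart of the known map from Eddington-inspired Born-Infeld gravity with a Maxwell field to general relativity with a Born-Infeld field [15]. Related metric-affine determinantal actions are studied in Ref. [16]. The case $s=2$ is the known expression to which we now turn.

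## VII. EINSTEIN-MAXWELL-$\Lambda$ LAGRANGIAN

Let $\Lambda>0$ and $k=\kappa(E^2+B^2)/2$. The affine expression for the Einstein-Maxwell-$\Lambda$ theory given in Sect. VIII of Ref. [10] can be written as

$$
\mathfrak L_\pm=\frac1{2\kappa\Lambda}\Big[\pm\sqrt{-\det P_{\mu\nu}}+\sqrt{-\det\big(P_{\mu\nu}+i\sqrt{2\kappa\Lambda}\,F_{\mu\nu}\big)}\Big],
\tag{26}
$$

with the upper sign for $k<\Lambda$ and the lower sign for $k>\Lambda$. The upper sign gives $\mathfrak L_2$. The two signs together might seem to describe fields of every strength. However, $k$ depends on the metric, and *the sign in Eq. (26) is not a function of $P$ and $F$*.

To see this, take any non-null pair $(g,F)$. Its Maxwell energy-momentum tensor satisfies $\kappa T=k(g_\parallel-g_\perp)$. As in the construction of Ferraris and Kijowski [7], this tensor can itself serve as a metric. We put

$$
g'=-\frac\kappa\Lambda\,T=\frac k\Lambda\,(-g_\parallel+g_\perp).
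\tag{27}
$$

This metric has the same signature as $g$, with the roles of the axes $0$ and $1$ exchanged. The field strengths with respect to $g'$ have magnitudes $|E|\Lambda/k$ and $|B|\Lambda/k$. Hence $k'=\Lambda^2/k$ and $\kappa T'=-\Lambda g$, so that

$$
\Pi(g',F)=\kappa T'-\Lambda g'=-\Lambda g+\kappa T=\Pi(g,F).
\tag{28}
$$

Every strong-field configuration thus has the same affine variables as a weak-field configuration with different light cones. A Lagrangian that assigns the correct metric to all configurations with $k<\Lambda$ assigns it to none with $k>\Lambda$, and Sect. III excludes $k=\Lambda$. The two signs in Eq. (26) define two separate theories. Neither contains a Coulomb field that falls through $F_c$. For one elementary charge this happens at a distance of about $11\,\mu$m.

Reference [10] also proposed dropping the term proportional to $\det F_{\mu\nu}$ from the second determinant in Eq. (26). The resulting theory is subject to Eq. (11) like any other. Moreover, $\det F_{\mu\nu}$ is the square of the Pfaffian, so it vanishes together with its first derivatives where $\mathbf E\cdot\mathbf B=0$. The modification therefore has no effect on solutions with $\mathbf E\cdot\mathbf B=0$, including purely magnetic ones.

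## VIII. HIGHER DERIVATIVES, TORSION AND AUXILIARY FIELDS

One may try to recover strong fields by admitting the full curvature tensor and its derivatives, a non-Riemannian connection, or auxiliary fields. The following obstruction makes no reference to the Lagrangian. We call a rule *local and covariant* if it commutes with restriction to open subsets and with orientation-preserving local diffeomorphisms.

*Let $\Lambda>0$, and let a theory of Sect. V reach the value $p=\lambda$, as Maxwell's theory does. Suppose that a local and covariant rule assigns to each solution $(g,F)$ a connection $\Gamma$, with arbitrary torsion and nonmetricity. Suppose that it also assigns any number of tensors or tensor densities $\psi$, each belonging to a representation of dimension less than ten. Then there is a one-parameter family of pairwise nonisometric solutions with identical $\Gamma$, $F$ and $\psi$.*

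Choose $E$ and $B$ with $p=\lambda$, so that $u=0$ and $v>0$. On $\mathbb R\times S^1\times S^2$, with $x$ of period $1$, consider

$$
g_\ell=\ell^{-2}dt^2-\ell^2dx^2-\frac{d\Omega^2}{\kappa v},\qquad F=E\,dt\wedge dx-\frac{B}{\kappa v}\,\omega,\qquad \ell>0,
\tag{29}
$$

where $d\Omega^2$ and $\omega$ are the metric and the area form of the unit sphere. The Ricci tensor is $d\Omega^2=-\kappa v\,g_\perp$, in agreement with Eq. (5). The tensors $F$ and $G$ are covariantly constant. Thus Eq. (29) solves the field equations. For Maxwell's theory it is a quotient of a Plebański-Hacyan spacetime [17].

The shortest noncontractible closed geodesic has length $\ell$, so different values of $\ell$ give nonisometric spacetimes. Neither $F$ nor the Levi-Civita connection depends on $\ell$. This is an instance of the classical nonuniqueness of the metric of a decomposable connection [18]. It remains to show that $\Gamma$ and $\psi$ do not depend on $\ell$ either.

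Local boosts of the flat factor and rotations of the sphere about any point are symmetries of the solution. Every tensor assigned by the rule is invariant under them. Boost invariance requires each nonzero component to have an even number of indices along the flat factor. Invariance under the rotation by $\pi$ requires an even number of indices along the sphere. All assigned tensors of odd rank therefore vanish. In particular, the difference between $\Gamma$ and the Levi-Civita connection vanishes.

Under $SL(4,\mathbb R)$, a representation of dimension less than ten is a direct sum of scalars, vectors, covectors and two-forms, because these are the only irreducible representations of such dimension [19]. The vector and covector parts of $\psi$ vanish. Its two-form parts are combinations of $dt\wedge dx$ and $\omega$. By translation invariance, all coefficients are independent of $t$ and $x$.

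The fields $\psi$ assigned to $g_1$ are therefore invariant under the unimodular local map $(t,x)\mapsto(t/\ell,\ell x)$. This map pulls $(g_1,F)$ back to $(g_\ell,F)$, so the same fields are assigned to $g_\ell$. This completes the proof.

The number ten is optimal, since the metric-affine picture uses one auxiliary field with ten components, the metric itself. The potential $A_\mu$ may be chosen independent of $\ell$, so adding a multiple of $\delta^\rho_\mu A_\nu$ to the connection, as in unified affine models [20], does not distinguish the solutions. For $\Lambda<0$ and $\rho=|\lambda|$, the same argument applies to the product of simply connected two-dimensional anti-de Sitter space with a flat cylinder.

## IX. SUMMARY

The weak-field restriction found in Ref. [10] for two Lagrangians holds for every purely affine Lagrangian $\mathfrak L(P,F)$ with a vacuum. The Ricci tensor of such a theory cannot degenerate. Fields connected with the vacuum therefore obey $p<\Lambda/\kappa$ for positive $\Lambda$, and $\rho<|\Lambda|/\kappa$ for negative $\Lambda$. Conversely, every electrodynamics of the class (12)-(13) has a smooth affine Lagrangian on exactly this region. For Born-Infeld electrodynamics it is given by Eq. (21), which contains the sum of the Eddington and Ferraris-Kijowski Lagrangians, the affine Einstein-Born-Infeld Lagrangian and the weak-field branch of the Einstein-Maxwell-$\Lambda$ Lagrangian at $s=0$, $1$ and $2$.

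With the observed cosmological constant, no Lagrangian $\mathfrak L(P,F)$ can describe ordinary laboratory fields that fall continuously to zero. This answers the proposal of Ref. [10] in the negative.

For more general affine Lagrangians our result is narrower. It excludes exact equivalence with the Einstein-Maxwell-$\Lambda$ theory whenever the connection, and any auxiliary tensors with fewer than ten components, are locally determined by the metric and the electromagnetic field. It does not exclude higher-derivative formulations that omit the solutions (29). Nor does it cover connections that carry additional undetermined components, as when the metric is built from the torsion [21].
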